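# Which Concealment Constraints Let a Qubit Beat a Bit in the Holevo–Frenkel–Weiner Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the receiver has no input and shared randomness is free, a qubit can be replaced by a classical bit. Patra, Mukherjee and Pan recently showed that this fails in one task, with six inputs and three outputs, whose message must conceal two functions of the input. They left open which other constraints have this effect. We answer this completely for three outputs: a qubit beats a bit if and only if the admissible one-bit encodings do not form a Hanner polytope. We deduce explicit criteria for concealing a single function or any family of binary parities. One concealed bit and four preparations already suffice. We also give a game with the best noise tolerance possible for a qubit, down to visibility $\sqrt{2/3}$ in place of $\sqrt3/2$. Finally, we disprove the conjecture that every coherence-detecting measurement yields an advantage and identify the correct condition. It implies that, under concealment, replacing a qudit can take $d^2$ classical messages.

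## I. Introduction

Holevo's theorem bounds the information carried by a $d$-level quantum system by that of a $d$-level classical one [1]. Frenkel and Weiner proved more. If the receiver performs one fixed measurement, a $d$-valued message and shared randomness (SR) reproduce the whole input–output channel [2]. We call this the Holevo–Frenkel–Weiner (HFW) scenario.

An advantage reappears if the parties share entanglement [3], if the receiver has an input [4], or if SR is limited [5]. Another approach requires the message to hide part of the sender's input. Parity-oblivious multiplexing [6] and its hidden-matching variant [7] do this, but both give the receiver several measurements. Patra, Mukherjee and Pan [8] found that concealment also works with a single measurement. In their game a bit succeeds with probability at most $7/12$, while a qubit reaches $(2+\sqrt3)/6$. They closed with two problems: to find other constraints that separate a qubit from a bit, and to decide whether every measurement that detects coherence gives a separation under some constraint.

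Our main result, Theorem 1, replaces the example of Ref. [8] by a necessary and sufficient condition. It covers every linear concealment constraint with three outputs, the smallest number for which a separation is possible. Theorem 2 gives the optimal noise thresholds over all constraints. Theorem 3 settles the conjecture on measurements, in every dimension.

The polytopes in Theorem 1 are due to Hanner [9]. The equivalence of its conditions (ii)–(iv) is classical [9,10], and facial properties like those in Appendix A were studied by Lima [11]. The new statement is that these conditions are equivalent to the absence of a qubit advantage. We also use the theory of measurement simulability [12–14].

## II. Results

*Scenario —* Alice receives an input $x$ from a finite set $X$, drawn from a prior of full support. She sends one message, and Bob outputs $b$. The message must be independent of each of some functions $F_1,F_2,\dots$ of $x$. Define

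$$L=\{f:X\to\mathbb R\ :\ \mathbb E[f\mid F_j]\text{ is constant for every }j\}.$$

This is a linear space containing the constants. Our proofs apply to every such space.

A classical strategy is admissible if $x\mapsto p(m|x,\tau)$ lies in $L$ for each message $m$ and each value $\tau$ of the SR. As in Ref. [8], concealment is required for each $\tau$ because Bob knows $\tau$. A quantum encoding is admissible if $x\mapsto\operatorname{Tr}[N\rho_x]$ lies in $L$ for every Hermitian $N$. Let $\mathcal C_k$ and $\mathcal Q_d$ be the sets of channels $p(b|x)$ attainable with SR and, respectively, $k$ classical messages or a $d$-level quantum system. Diagonal states show that $\mathcal C_d\subseteq\mathcal Q_d$.

Absorb Bob's private randomness into $\tau$, and group the values of $\tau$ by the set $T$ of outputs that he uses. Then a channel lies in $\mathcal C_k$ exactly when

$$p(b|\cdot)=\sum_{T\ni b,\ |T|\le k}E_{b,T},\qquad 0\le E_{b,T}\in L,\qquad \sum_{b\in T}E_{b,T}=w_T, \tag{1}$$

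with constants $w_T$. For one bit this becomes

$$p(b|\cdot)=\sum_{c\ne b}E_{bc},\qquad 0\le E_{bc}\in L,\qquad E_{bc}+E_{cb}=w_{bc}. \tag{2}$$

Thus $\mathcal C_k$ is a polytope, and every channel outside it beats all of $\mathcal C_k$ in some game.

Give $L$ the norm $\|f\|=\max_x|f(x)|$, and let $B$ be its unit ball. The admissible one-bit encodings form the *encoding polytope* $\{f\in L:0\le f\le1\}=(1+B)/2$. For $f\in B$, put $\operatorname{Ext}f=\{x:|f(x)|=1\}$.

A *Hanner space* is a normed space built from $\mathbb R$ by repeatedly forming sums $\oplus_1$ and $\oplus_\infty$, in which the norms are added or maximized, respectively. A *Hanner polytope* is an affinely isomorphic copy of the unit ball of such a space. A normed space has the *three-ball property* if any three pairwise intersecting closed balls have a common point. Hansen and Lima proved that a finite-dimensional real normed space has this property if and only if it is a Hanner space [10].

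**Theorem 1.** *For any $L$, and three outputs, the following are equivalent.*

*(i) A qubit gives no advantage: $\mathcal Q_2=\mathcal C_2$.*

*(ii) If $f,g\in B$ and no $x$ has $f(x)=-g(x)=\pm1$, then some $h\in B$ agrees with $f$ on $\operatorname{Ext}f$ and with $g$ on $\operatorname{Ext}g$.*

*(iii) $L$ has the three-ball property.*

*(iv) The encoding polytope is a Hanner polytope.*

*When these conditions fail, real states and a POVM with three real rank-one effects give an advantage.*

*Proof.* Conditions (iii) and (iv) are equivalent by Ref. [10]. We prove (iii)⇒(i), (ii)⇒(iii), and then the main implication (i)⇒(ii).

**(iii)⇒(i).** By convexity, it suffices to treat $e_b(x)=\operatorname{Tr}[\rho_xM_b]$ for a single encoding and POVM. The norms $\|M_b\|$ are at most $1$, and their sum is at most $\sum_b\operatorname{Tr}M_b=2$. So we can choose numbers $\kappa_b\le1$ with $0\le e_b\le\kappa_b$ and $\sum_b\kappa_b=2$. Put

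$$w_{12}=1-\kappa_3,\qquad w_{23}=1-\kappa_1,\qquad w_{13}=1-\kappa_2,\qquad \varphi_b=e_b-\kappa_b/2 .$$

Then $\sum_{c\ne b}w_{bc}=\kappa_b$, $\|\varphi_b\|\le\kappa_b/2$ and $\sum_b\varphi_b=0$. Hence the balls with centres $0,-\varphi_2,\varphi_1$ and radii $w_{12}/2,\ w_{23}/2,\ w_{13}/2$ intersect pairwise. Let $h$ be a common point, and set

$$E_{12}=\tfrac{w_{12}}2+h,\qquad E_{23}=\tfrac{w_{23}}2+h+\varphi_2,\qquad E_{31}=\tfrac{w_{13}}2+h-\varphi_1,$$

with $E_{cb}=w_{bc}-E_{bc}$. These functions are nonnegative and satisfy Eq. (2).

**(ii)⇒(iii).** Take pairwise intersecting balls with centres $a_i$ and radii $s_i$. Let $u$ minimize $\delta=\max_i(\|a_i-u\|-s_i)$, and suppose that $\delta>0$. Put $f_i=(a_i-u)/(s_i+\delta)\in B$. If $f_i(x)=-f_j(x)=\pm1$, then $\|a_i-a_j\|\ge s_i+s_j+2\delta$, which is false. So (ii) gives a function $h_{ij}$ for each pair $f_i,f_j$. The sum $h=h_{12}+h_{13}+h_{23}$ satisfies $f_ih\ge1$ on $\operatorname{Ext}f_i$. Replacing $u$ by $u+\varepsilon h$ for small $\varepsilon>0$ therefore lowers $\delta$, a contradiction.

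**(i)⇒(ii).** We apply the classical simulation to nearly projective qubit measurements. This forces certain classical encodings to exist.

**Lemma 1.** *Assume (i). Let $z\in B$ and $h\in L$, with $|h|\le1$ on $\operatorname{Ext}z$. Put*

$$A=\{x\in\operatorname{Ext}z:h(x)=z(x)\},\qquad A'=\{x\in\operatorname{Ext}z:h(x)=-z(x)\}.$$

*If $z$ takes both signs on $A$, and $A'\neq\emptyset$, then some $f\in B$ agrees with $h$ on $A\cup A'$.*

*Proof.* Encode $x$ by the planar Bloch vector

$$\mathbf r(x)=\big(z(x)\cos\theta,\ h(x)\sin\theta\big).$$

For small $\theta>0$ we have $|\mathbf r|\le1$ everywhere, because $|h|\le1$ wherever $|z|=1$. Both components lie in $L$, so the encoding is admissible. Put $\mathbf u=(\cos\theta,\sin\theta)$. On the nonempty sets $A_\pm=A\cap\{z=\pm1\}$ we have $\mathbf r=\pm\mathbf u$. Fix $x_0\in A'$ and put $\mathbf n=\mathbf r(x_0)$. This is a unit vector different from $\pm\mathbf u$, and $\mathbf r(x)=z(x_0)z(x)\,\mathbf n$ on $A'$.

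For small $\varepsilon>0$, consider

$$e_1=1+\mathbf u\cdot\mathbf r,\qquad e_2=|\mathbf u+\varepsilon\mathbf n|-(\mathbf u+\varepsilon\mathbf n)\cdot\mathbf r,\qquad e_3=\varepsilon(1+\mathbf n\cdot\mathbf r).$$

Their sum is constant. Up to that constant, they are the outcome probabilities of a POVM with three real rank-one effects. By (i), they have a decomposition of the form (2).

On $A_-$ we have $e_1=0$. Hence $E_{13}=0$ there, and $E_{31}$ attains its maximum $w_{13}$. On $A_+$ we have

$$E_{23}\le e_2=|\mathbf u+\varepsilon\mathbf n|-1-\varepsilon\,\mathbf n\cdot\mathbf u\le\varepsilon^2/2,$$

so $E_{32}$ is within $\varepsilon^2/2$ of its maximum there.

The functions $E_{31}/\varepsilon$ and $E_{32}/\varepsilon$ are nonnegative and sum to $1+\mathbf n\cdot\mathbf r$. Along some sequence $\varepsilon\to0$ they converge to nonnegative $G_1,G_2\in L$. With $m_j=\max G_j$, these satisfy

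$$G_1+G_2=1+\mathbf n\cdot\mathbf r,\qquad G_1=m_1\text{ on }A_-,\qquad G_2=m_2\text{ on }A_+ .$$

Evaluating on $A_\mp$ gives $m_1\le1-\mathbf n\cdot\mathbf u$ and $m_2\le1+\mathbf n\cdot\mathbf u$. Evaluating at $x_0$ gives $m_1+m_2\ge2$. All three inequalities are therefore equalities. It follows that $m_1,m_2>0$, that $G_1=0$ on $A_+$, and that $G_2=0$ on $A_-$. Also, $G_j=m_j$ wherever $\mathbf r=\mathbf n$, and $G_j=0$ wherever $\mathbf r=-\mathbf n$.

Now $1-2G_1/m_1$ and $2G_2/m_2-1$ both lie in $B$ and equal $z=h$ on $A$. On $A'$ they equal $-z(x_0)z$ and $z(x_0)z$, respectively. One of them thus equals $-z=h$ on $A'$. ∎

**Lemma 2.** *Assume (i), and let $z\in B$ take both values $\pm1$. Then every $h\in L$ with $|h|\le1$ on $\operatorname{Ext}z$ agrees on $\operatorname{Ext}z$ with some $f\in B$.*

*Proof.* The restrictions of such $h$ to $\operatorname{Ext}z$ form a polytope. By convexity we may assume that $h$ restricts to a vertex. Define $A,A'$ as in Lemma 1. Since $h$ is a vertex, any element of $L$ that vanishes on $A\cup A'$ vanishes on $\operatorname{Ext}z$. So it suffices to match $h$ on $A\cup A'$.

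If $A$ or $A'$ is empty, take $f=\mp z$. Otherwise, if $z$ takes both signs on $A$ or on $A'$, apply Lemma 1 to $h$ or to $-h$. In the remaining case, $z$ is constant on $A$ and on $A'$. The two constants differ, since otherwise $1+z$ or $1-z$ would vanish on $A\cup A'$ but not on $\operatorname{Ext}z$. Hence $h$ is constant on $A\cup A'$, and we take $f=\pm1$. ∎

**Lemma 3.** *The extension property in Lemma 2 implies (ii).*

The proof is in Appendix A. It first decomposes every element of $B$ that is constant on a face of the dual ball, and then uses induction on faces.

Lemmas 2 and 3 give (i)⇒(ii). Only real states and real rank-one effects were used, which proves the last assertion of the theorem. ∎

Theorem 1 also classifies real qubits with any number of outputs. Indeed, an extremal POVM has linearly independent nonzero effects [15], so in the real qubit case it has at most three.

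In Ref. [8], the encoding polytope is a hexagonal bipyramid. The three-dimensional Hanner polytopes are the cube and the octahedron, so we recover the separation found there. The criterion is also easy to apply to whole families of constraints. In the two corollaries below, "advantage" means $\mathcal Q_2\neq\mathcal C_2$ with three outputs.

**Corollary 1.** *Suppose that one function $F$ is concealed, and call its level sets classes. There is an advantage if and only if at least two classes have more than one element, and at least one of those is not a pair of equally likely inputs.*

*Proof.* If at most one class has several elements, then $L\cong\ell_\infty^N$ for some $N$. Suppose instead that all such classes are equally likely pairs. Then $f\in L$ takes values $c\pm\phi_j$ on the $j$th pair and $c$ on the singletons, so $L\cong\mathbb R\oplus_1\ell_\infty^N$. Both spaces are Hanner spaces.

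Otherwise there are classes $X_1,X_2$, each with several elements, whose least likely elements $x_1,x_2$ have conditional probabilities with $p_1+p_2<1$. Let $f$ equal $1$ on $X_1\setminus\{x_1\}$, $0$ at $x_1$, and $1-p_1$ elsewhere. Let $g$ equal $-1$ on $X_2\setminus\{x_2\}$, $0$ at $x_2$, and $p_2-1$ elsewhere. Both lie in $B$, and $\operatorname{Ext}f\cap\operatorname{Ext}g=\emptyset$. A function $h$ as in (ii) would have mean at least $1-2p_1$ on $X_1$ and at most $2p_2-1$ on $X_2$. These means cannot be equal, so (ii) fails. ∎

Thus, in the scenario of Ref. [8], concealing the bit $a$ alone already gives an advantage, while concealing $x\oplus_32a$ alone does not. Concealing one parity of a uniform $n$-bit string gives an advantage exactly when $n\ge3$.

With at most three inputs, $L$ is always some $\ell_\infty^N$, so at least four preparations are needed. Here is an explicit game with four. Take $X=\{1,2,3,4\}$ with prior $(1,2,2,1)/6$, and conceal whether $x$ is odd. The constraint is $f(1)+2f(3)=2f(2)+f(4)$. Consider

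$$W=2p(1|1)+2p(2|4)+p(3|4)+2p(3|2).$$

A bit decoded into $\{1,2\}$ or $\{2,3\}$ clearly gives $W\le4$. A bit decoded into $\{1,3\}$, with $f=p(3|\cdot)$, gives $W=2+2f(3)-f(1)\le4$. The pure states at Bloch angles $0^\circ,60^\circ,120^\circ,180^\circ$ are admissible. With the trine POVM at angles $-30^\circ,210^\circ,90^\circ$, they give $W=7/3+\sqrt3>4$.

For binary parities the criterion is combinatorial. Call a nonempty set $R\subseteq\mathbb F_2^n$ *decomposable* if one of the following holds, where $\dim$ is the dimension of the affine hull:

- $R$ is a single point.
- $R$ is a disjoint union of decomposable sets $R_1,R_2$ with $\dim R=\dim R_1+\dim R_2+1$.
- $R+t=R$ for some $t\ne0$, and $R/\langle t\rangle$ is decomposable.

**Corollary 2.** *Let $x$ be uniform on $\mathbb F_2^n$, let $0\in R$, and conceal all parities $s\cdot x$ with $s\notin R$. There is an advantage if and only if $R$ is not decomposable.*

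The proof is in Appendix B. For example, the constraint of parity-oblivious multiplexing [6] has an affinely independent $R$. It gives no advantage with one three-outcome measurement.

## III. Robustness of the advantage against noise

A POVM is *$k$-outcome simulable* if it is a mixture of POVMs with at most $k$ nonzero effects each [13,14]. Such a measurement yields only channels in $\mathcal C_k$. Alice measures $\rho_x$ herself with the POVM selected by $\tau$ and sends the result, which is an admissible encoding. The same device is standard for other restrictions on information [16].

Now let the qubit pass through $\Lambda_v(\rho)=v\rho+(1-v)\operatorname{Tr}[\rho]\,I/2$. The game of Ref. [8] keeps its advantage for $v>\sqrt3/2$.

**Theorem 2.** *For $v\le\sqrt{2/3}$, no concealment constraint gives a qubit advantage with any number of outputs. With three outputs, the same holds for $v\le\sqrt3/2$. There is a game with twelve inputs and four outputs that has an advantage for every $v>\sqrt{2/3}$.*

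These two visibilities are the known simulation thresholds of the tetrahedral and trine POVMs [12]. Ref. [17] approached the first one numerically for all qubit POVMs. We obtain the bounds from Grünbaum's inequality for intersecting balls [18], reproved in Appendix C.

*Proof.* For the first two claims, we show that $\{\Lambda_v(M_b)\}$ is two-outcome simulable for every POVM $\{M_b\}$. Take any Hermitian operators $A_b=a_bI+\mathbf r_b\cdot\boldsymbol\sigma$, and put

$$D=\max_{b,c}\big(a_b+a_c+|\mathbf r_b-\mathbf r_c|\big),$$

allowing $b=c$. Some POVM $\{N_b\}$ with at most two nonzero effects attains $\sum_b\operatorname{Tr}[A_bN_b]=D$.

The balls with centres $\mathbf r_b$ and radii $s_b=D/2-a_b\ge0$ intersect pairwise. By Appendix C, some $\mathbf q$ satisfies $|\mathbf r_b-\mathbf q|\le\lambda s_b$ for all $b$, with $\lambda=\sqrt{3/2}$. For three outputs the centres are coplanar, and $\lambda=2/\sqrt3$ suffices. If $v\le1/\lambda$, then $\Lambda_v(A_b)\le(D/2)I+v\,\mathbf q\cdot\boldsymbol\sigma$ for all $b$. Therefore $\sum_b\operatorname{Tr}[A_b\Lambda_v(M_b)]\le D$. So no linear functional separates the noisy POVM from the compact convex set of simulable ones.

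For the game, Alice receives a uniformly random even permutation $(i,j,k,l)$ of $\{1,2,3,4\}$, which is determined by $(i,j)$. She must conceal the unordered pair $\{i,j\}$ and, separately, $l$. Bob must guess $i$.

Let $f\in L$ have mean $\bar f$. The first constraint says that $f-\bar f$ is antisymmetric in $(i,j)$. The second says that it sums to zero around every triangle. Hence $f(i,j)=\bar f+\phi_i-\phi_j$ for some numbers $\phi_i$. Suppose that a bit is decoded as $b$ with probability $f$, and as $c\ne b$ otherwise. Its success probability is

$$\frac{3+4(\phi_b-\phi_c)}{12}=\frac{3+2[f(b,c)-f(c,b)]}{12}\le\frac5{12}.$$

A constant output gives only $1/4$.

Let $\mathbf n_1,\dots,\mathbf n_4$ be unit vectors forming a regular tetrahedron. Alice sends the Bloch vector $(\mathbf n_i-\mathbf n_j)/\sqrt{8/3}$, which is admissible. Bob measures $M_b=(I+\mathbf n_b\cdot\boldsymbol\sigma)/4$. They succeed with probability $(1+v\sqrt{2/3})/4$. This exceeds $5/12$ exactly when $v>\sqrt{2/3}$. ∎

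The game of Ref. [8] thus has the best noise tolerance among three-output games, $13.4\%$. The game above has the best among all qubit games, $18.4\%$.

## IV. The non-classical feature of the measurement

Ref. [8] conjectures that every coherence-detecting measurement gives an advantage under suitable constraints. This is false. Consider the POVM with effects

$$\tfrac12|0\rangle\langle0|,\quad\tfrac12|1\rangle\langle1|,\quad\tfrac12|+\rangle\langle+|,\quad\tfrac12|-\rangle\langle-|.$$

Its effects do not all commute. The coherence measure $C_{rel}(I/2,\mathbb M)$ used in Ref. [8] equals one bit for it, more than for the trine. Yet it is two-outcome simulable, so it never gives an advantage. Simulability turns out to be the only obstruction.

**Theorem 3.** *Let $d,k\ge2$.*

*(a) A POVM on $\mathbb C^d$ yields a channel outside $\mathcal C_k$, for some constraint and some admissible encoding, if and only if it is not $k$-outcome simulable.*

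*(b) Always $\mathcal Q_d\subseteq\mathcal C_{d^2}$. There is a game that a qudit wins with certainty and that no classical strategy with fewer than $d^2$ messages wins with certainty.*

*In both separations the prior can be taken uniform, and the concealed functions Boolean and balanced.*

*Proof.* We first show that any space $L\ni1$ defined by rational equations comes from such functions, after repeating inputs. Write the equations as $\sum_x\alpha_xf(x)=0$ with integer coefficients. Then $\sum_x\alpha_x=0$. Choose a positive integer $K$ at least as large as all the $|\alpha_x|$, and make $2K$ copies of each input. Conceal the indicator of every set that contains $K+\alpha_x$ copies of each $x$, where $\alpha$ is one of the coefficient vectors or zero. The sets with $\alpha=0$ force $f$ to agree on copies, as one sees by exchanging two copies. The other sets then impose exactly the given equations.

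(a) One direction was shown in Sec. III. For the other, choose finite sets $\Omega_1\subseteq\Omega_2\subseteq\cdots$ of density matrices with entries in $\mathbb Q+i\mathbb Q$. Let $\Omega_1$ span the Hermitian matrices, and let the union be dense among all states. In the $n$th scenario, the inputs are $\rho\in\Omega_n$, and $L$ consists of the functions $\rho\mapsto\operatorname{Tr}[N\rho]$. This space is defined by rational equations, and sending $\rho$ itself is admissible.

Suppose that $\{M_b\}$ gives a channel in $\mathcal C_k$ for every $n$. Equation (1) provides Hermitian matrices with

$$\sum_{T\ni b}N_{b,T}=M_b,\qquad \sum_{b\in T}N_{b,T}=w_TI,\qquad 0\le\operatorname{Tr}[N_{b,T}\rho]\le1\quad(\rho\in\Omega_n).$$

They are bounded uniformly in $n$, since $\Omega_1$ spans. Along a subsequence they converge to positive semidefinite matrices. The limits form a $k$-outcome simulation.

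(b) Extremal POVMs have at most $d^2$ nonzero effects [15], which gives the inclusion.

For the game, take $d^2$ vectors $u_b$ such that the matrices $u_bu_b^\dagger$ form a basis of the Hermitian matrices. Multiply each vector by $(\sum_cu_cu_c^\dagger)^{-1/2}$, and then perturb it slightly to a vector $v_b$ with entries in $\mathbb Q+i\mathbb Q$. The matrices $v_bv_b^\dagger$ still form a basis, and the unique expansion $I=\sum_b\gamma_bv_bv_b^\dagger$ has every $\gamma_b>0$.

Let $\omega_b$ be the maximally mixed state on $v_b^\perp$, and include these states in $\Omega_1$. Bob loses only if the input is $\omega_b$ and he outputs $b$. With the POVM $\{\gamma_bv_bv_b^\dagger\}$ he never loses.

Suppose that for every $n$ some strategy with $d^2-1$ messages never loses. The same limit argument gives $N_{b,T}\ge0$ with $\operatorname{Tr}[N_{b,T}\omega_b]=0$, so $N_{b,T}$ is a multiple of $v_bv_b^\dagger$. Any $T$ with $w_T>0$ then expresses $I$ using fewer than $d^2$ of the basis elements. This contradicts uniqueness. ∎

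Without concealment, a bit with SR wins with certainty every game that a qubit does, even when Bob has inputs [19]. With concealment, even three messages can fall short. The proof of Theorem 3 uses compactness and gives no bound on the number of inputs. The factor $d$ in (b) concerns exact simulation: by Ref. [20], the ratio of qudit to $d$-message winning probabilities is bounded independently of $d$.

## V. Summary and outlook

With three outputs, the Frenkel–Weiner equivalence between a qubit and a bit survives concealment exactly when the encoding polytope is a Hanner polytope. There are only finitely many such polytopes in each dimension, up to affine equivalence, so the separation found in Ref. [8] is the typical behaviour. We also determined which measurements can exhibit a separation, and how much noise it can tolerate.

The classification does not extend unchanged to complex qubits with four outputs. A non-Hanner constraint still gives an advantage, but so do some Hanner constraints (Appendix D). Determining which ones, and classifying the constraints for $d\ge3$, remain open.

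## Appendix A: Proof of Lemma 3

Let $\delta_x\in L^*$ be evaluation at $x$. The dual unit ball is $P=\operatorname{conv}\{\pm\delta_x\}$, and we regard elements of $L$ as linear functions on $P$. Every nonempty proper face of $P$ has the form

$$\Phi_f=\{p\in P:f(p)=1\}=\operatorname{conv}\{f(x)\delta_x:x\in\operatorname{Ext}f\}$$

for some $f\in B$. For such a face $\Phi$, define

$$\mathcal F=\{f\in B:f=1\text{ on }\Phi\},\qquad V=\{g\in L:g\text{ is constant on }\Phi\}.$$

**Step 1.** *We have $B\cap V=\operatorname{conv}(\mathcal F\cup-\mathcal F)$.*

Call the right side $C$. Clearly $C\subseteq B\cap V$. Write $\Phi=\Phi_{f_0}$. If $g\in V$ has value $\gamma$ on $\Phi$, then $g-\gamma f_0$ vanishes on $\operatorname{Ext}f_0$. So $f_0+\varepsilon(g-\gamma f_0)\in\mathcal F$ for small $\varepsilon$. Hence $\mathcal F$ spans $V$, and $C$ is a full-dimensional symmetric polytope in $V$.

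Suppose that some $g\in B\cap V$ lies outside $C$. Then a facet inequality $y\le1$ of $C$ has $y(g)>1$. Note that $|y|\le1$ on $\mathcal F$. Put $\mathcal F_\pm=\{f\in\mathcal F:y(f)=\pm1\}$. The facet is $\operatorname{conv}(\mathcal F_+\cup-\mathcal F_-)$, and it spans $V$.

Both $\mathcal F_+$ and $\mathcal F_-$ are nonempty. Otherwise $y$ would be, up to sign, evaluation on $\Phi$, and we would have $y(g)\le1$. Choose $z$ and $z'$ in the relative interiors of $\mathcal F_+$ and $\mathcal F_-$, respectively.

We can arrange that $z$ takes both values $\pm1$. This is automatic if $\Phi$ has vertices of both forms $\delta_x$ and $-\delta_{x'}$. Otherwise, replacing $\Phi$ by $-\Phi$ at the outset if necessary, we have $1\in\mathcal F$. Replacing $(y,g)$ by $(-y,-g)$ if necessary, we also have $y(1)\le0$. If $z>-1$ everywhere, then $z+\varepsilon(z-1)\in\mathcal F$ for small $\varepsilon>0$. But $y$ exceeds $1$ at this function, which is impossible.

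Next, no $x$ has $z(x)=-z'(x)=\pm1$. If one did, the functional $z(x)\delta_x$ would attain its extreme values $1$ and $-1$ at the relative interior points $z$ and $z'$. It would then equal $\pm1$ on all of $\mathcal F_\pm$, and so agree with $y$ on $V$. Again this gives $y(g)\le1$.

Thus $0\le1-zz'<2$ on $\operatorname{Ext}z$. For some $s>1$, the function

$$h=z-s(z-z')$$

therefore satisfies $|h|\le1$ on $\operatorname{Ext}z$. The extension property gives $f\in B$ that agrees with $h$ there. Since $h=1$ on $\Phi$ and $\Phi\subseteq\Phi_z$, we have $f\in\mathcal F$.

The difference $f-h$ vanishes on $\operatorname{Ext}z$, so $z\pm\varepsilon(f-h)\in\mathcal F$ for small $\varepsilon$. As $y(z)=1$, this forces $y(f-h)=0$. Hence $y(f)=y(h)=1-2s<-1$, a contradiction.

**Step 2.** *For disjoint nonempty faces $\Phi,\Psi$ of $P$, some $h\in B$ equals $1$ on $\Psi$ and $-1$ on $\Phi$.*

Fix $\Psi$ and use induction on $\dim\Phi$. We first find $g\in B$ that equals $1$ on $\Psi$ and has a constant value $\gamma<1$ on $\Phi$. If $\Phi$ is a vertex, take $g$ with $\Phi_g=\Psi$.

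Otherwise, induction gives for each facet $\Phi_i$ of $\Phi$ a function $h_i\in B$ equal to $1$ on $\Psi$ and to $-1$ on $\Phi_i$. If some $h_i$ equals $-1$ on all of $\Phi$, we are done. If not, the inequalities $1+h_i\ge0$ define the facets of $\Phi$ in its affine hull. The inward facet normals of a polytope satisfy a linear relation with strictly positive coefficients. So some convex combination $g$ of the $h_i$, with positive weights, is constant on $\Phi$. Evaluating it on $\Phi_1$ shows that the constant is less than $1$.

By Step 1, $g=\lambda f_1-(1-\lambda)f_2$ with $f_1,f_2\in\mathcal F$ and $\lambda=(1+\gamma)/2<1$. Since $g=1$ on $\Psi$, we must have $f_2=-1$ on $\Psi$. Take $h=-f_2$.

Finally, let $f,g$ be as in (ii). If $\operatorname{Ext}f$ or $\operatorname{Ext}g$ is empty, take $h=g$ or $h=f$, respectively. Otherwise the faces $\Psi=\Phi_f$ and $\Phi=-\Phi_g$ are nonempty. They share no vertex, so they are disjoint. Step 2 gives the required $h$. ∎

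## Appendix B: Proof of Corollary 2

Put $\chi_s(x)=(-1)^{s\cdot x}$ and $L_R=\operatorname{span}\{\chi_s:s\in R\}$. The constraints say that $L=L_R$. We show, for every nonempty $R$, that $L_R$ is a Hanner space exactly when $R$ is decomposable. Two facts are needed.

*First, for $R=R_1\sqcup R_2$, we have $L_R=L_{R_1}\oplus_1L_{R_2}$ if and only if $\dim R=\dim R_1+\dim R_2+1$.* The dimension condition says that any two affine functions $a_i:R_i\to\mathbb F_2$ have a common extension $s\mapsto s\cdot x+c$. If it holds, one input attains the norms of any $f_1\in L_{R_1}$ and $f_2\in L_{R_2}$ with the same sign, so the norms add. Conversely, $f_i=\sum_{s\in R_i}(-1)^{a_i(s)}\chi_s$ has norm $|R_i|$. The sum $f_1+f_2$ has norm $|R|$ only if a common extension exists.

*Second, if $R+t=R$ with $t\ne0$, then $L_R\cong L_{R/\langle t\rangle}\oplus_\infty L_{R/\langle t\rangle}$.* Multiplication by $\chi_t$ preserves $L_R$. So $L_R$ splits into the functions supported on $\{t\cdot x=0\}$ and those supported on $\{t\cdot x=1\}$. Each part is isometric to $L_{R/\langle t\rangle}$.

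These facts show that decomposable sets give Hanner spaces. For the converse, use induction on $|R|$. If $|R|\ge2$, the Hanner space $L_R$ is a sum of nonzero Hanner spaces $L_1,L_2$.

Suppose that the sum is $\oplus_1$. Each $\chi_s$ is an extreme point of $B$, so it lies in one summand. Hence $L_i=L_{R_i}$ for a partition of $R$, and the first fact and induction apply.

Suppose that the sum is $\oplus_\infty$. Each $\delta_x$ is an extreme point of $P$, since its coordinates $\chi_s(x)$ are all $\pm1$. So it vanishes on exactly one summand. Let $X_1$ be the set of $x$ at which $L_2$ vanishes. The indicator of $X_1$ is nonconstant, and multiplication by it preserves $L_R$. It has a nonzero Fourier coefficient at some $t\ne0$, and multiplying it by each $\chi_s$, $s\in R$, shows that $R+t=R$. The three-ball property passes to the summand $L_{R/\langle t\rangle}$, which is therefore a Hanner space. Induction completes the proof. ∎

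## Appendix C: Grünbaum's inequality

*If finitely many balls in $\mathbb R^n$, with centres $\mathbf r_b$ and radii $s_b$, intersect pairwise, then they have a common point once the radii are multiplied by $\sqrt{2n/(n+1)}$* [18].

If some radius is zero, take the corresponding centre. Otherwise, place the origin at a point $\mathbf q$ minimizing $\lambda=\max_b|\mathbf r_b-\mathbf q|/s_b$, and assume $\lambda>0$. By minimality and Carathéodory's theorem, there are at most $n+1$ indices with $|\mathbf r_b|=\lambda s_b$ and weights $t_b>0$ such that

$$\sum_bt_b\mathbf r_b=0,\qquad\sum_bt_bs_b=1.$$

By the Cauchy–Schwarz inequality, $\Gamma=(\sum_bt_b)(\sum_bt_bs_b^2)\ge1$ and $\sum_bt_b^2s_b^2\ge1/(n+1)$. Therefore

$$2\lambda^2\Gamma=\sum_{b\ne c}t_bt_c|\mathbf r_b-\mathbf r_c|^2\le\sum_{b\ne c}t_bt_c(s_b+s_c)^2\le2\Gamma+2-\frac4{n+1}.$$

Dividing by $2\Gamma$ gives $\lambda^2\le2n/(n+1)$. ∎

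## Appendix D: A Hanner constraint with a four-output advantage

Let the inputs be pairs $(\mathbf y,\mathbf s)$, where $\mathbf y$ is one of the six signed coordinate vectors of $\mathbb R^3$ and $\mathbf s\in\{\pm1\}^3$. Let $L$ consist of the functions $f=f_0+\boldsymbol\alpha\cdot\mathbf y+\boldsymbol\beta\cdot\mathbf s$. It arises from concealed functions by the construction in the proof of Theorem 3. Its norm is $|f_0|+\|\boldsymbol\alpha\|_\infty+\|\boldsymbol\beta\|_1$, so it is a Hanner space.

Let $\mathbf t_1,\dots,\mathbf t_4\in\{\pm1\}^3$ be the vectors whose entries have product $1$. Define

$$\ell_b(f)=f_0+(\boldsymbol\alpha/2+\boldsymbol\beta)\cdot\mathbf t_b,\qquad W=\sum_b\ell_b\big(p(b|\cdot)\big).$$

A one-bit encoding $0\le f\le1$ has $\|\boldsymbol\alpha\|_\infty+\|\boldsymbol\beta\|_1\le1/2$. When it is decoded into $\{b,c\}$, it gives

$$W=1+(\boldsymbol\alpha/2+\boldsymbol\beta)\cdot(\mathbf t_b-\mathbf t_c)\le1+2\|\boldsymbol\alpha\|_\infty+2\|\boldsymbol\beta\|_1\le2.$$

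The Bloch vectors $(\mathbf y+\mathbf s)/\sqrt6$ have length at most $1$ and are admissible. With $M_b=(I+\mathbf t_b\cdot\boldsymbol\sigma/\sqrt3)/4$, they give $W=1+3/(2\sqrt2)>2$.
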